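\documentclass[12pt,oneside]{amsproc}

\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{rim}{Remark}[section]

\newcommand{\Cp}{\mathbb C_+}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\pv}{\operatorname{p.v.}}

\title[Zeros of polynomials of least deviation]{On the Monotonicity of the Zeros\\
of Polynomials of Least Deviation in $L_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\noindent UDC 517.518.8, 517.54

\begin{abstract}
The monic polynomials $T_{n,p}$ of least deviation from zero in $L_p[-1;1]$,
$0<p\leqslant\infty$, are considered. It is proved that every positive zero of
$T_{n,p}$ is a strictly increasing function of~$p$; this settles a conjecture of
Kro\'o, Peherstorfer, and Saff. The proof reduces the extremal problem to a linear
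boundary value problem in a half-strip whose solution is monotone in~$p$. It is also
shown that, for every finite~$p$, the local maxima of $|T_{n,p}|$ increase from the
midpoint of the interval to its endpoints. For $1<p<\infty$, a weighted estimate of
$T_{n,p}$ with a sharp constant and an explicit bound for the zeros are obtained.
\end{abstract}

\maketitle

\section{Introduction}

We consider the Chebyshev problem in the spaces $L_p[-1;1]$. For $n\in\mathbb N$ and
$0<p\leqslant\infty$, let $T_{n,p}$ be the polynomial of the form
$P(x)=x^n+a_1x^{n-1}+\dots+a_n$ that minimizes the quantity
$$
\|P\|_p:=\left(\int_{-1}^1|P(x)|^p\,dx\right)^{1/p},\qquad
\|P\|_\infty:=\max_{x\in[-1;1]}|P(x)|.
$$
This polynomial is unique, and it has $n$ simple zeros on $[-1;1]$. These two facts
are classical for $p\geqslant1$ and are due to Kro\'o and Saff~\cite{KS} for $0<p<1$.
We denote the zeros by
$$
x_1(p)<x_2(p)<\dots<x_n(p).
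$$
Uniqueness implies that $T_{n,p}(-x)=(-1)^nT_{n,p}(x)$; hence $x_j(p)>0$ exactly when
$2j>n+1$.

The polynomials $T_{n,p}$ occur in several parts of approximation theory. For even
integers~$p$, their zeros are the nodes of the Gauss--Tur\'an quadrature formulas.
Their norms give the sharp error bounds for corrected trapezoidal rules~\cite{Tal}
and enter the asymptotics of the sharp constant in the Remez inequality~\cite{GT}. For
$p=\infty$, $p=2$, and $p=1$, they are multiples of the Chebyshev polynomials of the
first kind, the Legendre polynomials, and the Chebyshev polynomials of the second
kind, respectively. In particular,
\begin{equation}
\label{eq:cheb}
x_j(1)=\sin\frac{(2j-n-1)\pi}{2(n+1)},\qquad x_j(\infty)=\sin\frac{(2j-n-1)\pi}{2n}.
\end{equation}
For the other positive exponents, no general explicit formula is known
(see~\cite{Tal},~\cite{GT}).

In~\cite{KP}, Kro\'o and Peherstorfer proved that, for $1<p<\infty$, the zeros of
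$T_{n,p}$ lie between the corresponding numbers~\eqref{eq:cheb}. That paper extends
A.~A.~Markov's theorem on the motion of zeros under a change of the weight; further
results of this kind are given in~\cite{CCR}. In such theorems, the exponent is fixed.
In~\cite{KP2}, the asymptotics of the minimal polynomials on the interval as
$n\to\infty$ was found for smooth positive multiples of the Chebyshev weight.

Concerning the dependence on the exponent, Kro\'o, Peherstorfer, and Saff made the
following conjecture (see~\cite{KP},~\cite{KS}, and the recent account
in~\cite[Sec.~4]{Bal}): \textit{for each~$n$, the positive zeros of $T_{n,p}$ are
increasing functions of~$p$.} Our main purpose is to prove this conjecture in the
whole range $0<p\leqslant\infty$ (Theorem~\ref{thm:zeros}). Our second purpose is to
extend to $T_{n,p}$ three properties of the Legendre polynomials that are usually
derived from the Legendre differential equation: the monotonicity of the local maxima,
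the sharp Bernstein inequality, and Szeg\H{o}'s bound for the zeros
(Theorems~\ref{thm:max} and~\ref{thm:bern}).

We use a construction of Ortega-Cerd\`a, Radchenko, and Seip~\cite{ORS}, who studied
point evaluation in the Paley--Wiener spaces. They showed that a Cauchy transform
associated with the extremal function satisfies a first-order differential equation
and generates a conformal map onto an explicit domain, and they compared this map with
a periodic one. Sections~2 and~3 adapt their construction to the Chebyshev problem,
with full proofs. The resulting domains vary with~$p$. The new step is the passage to a
boundary value problem in a fixed half-strip, in which $p$ enters only through an
explicit kernel that is monotone in~$p$.

The material is arranged as follows. In Sec.~2, we derive differential equations for
two Schwarz integrals; in Sec.~3, we express $T_{n,p}$ in terms of a conformal map of a
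half-strip; in Sec.~4, we find the boundary value problem corresponding to this map;
in Sec.~5, we prove the conjecture; in Sec.~6, we order the local maxima of
$|T_{n,p}|$; in Sec.~7, we obtain the Bernstein inequality and the bound for the zeros.

In what follows, $n$ is fixed and, unless otherwise stated, $0<p<\infty$. We write
$x_j=x_j(p)$ and set $x_0:=-1$, $x_{n+1}:=1$. The open upper half-plane is denoted
by~$\Cp$, and the complex variables are $z=x+iy$, $\omega=u+iv$, and
$\lambda=\alpha+i\beta$. For bounded harmonic functions, the maximum principle is
applied in the form that allows a countable set of exceptional boundary points.

\section{Differential equations for two Schwarz integrals}

Put
$$
R(z):=\frac{T_{n,p}(z)}{T_{n,p}(-1)},\qquad h(x):=|R(x)|^p,\quad x\in[-1;1].
$$
Let us check that the denominator is nonzero. The function $|t|^p$ is locally
absolutely continuous, with derivative $p|t|^p/t$. Hence, for any bounded
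measurable~$\rho$, the integral $\int_{-1}^1|x-b|^p\rho(x)\,dx$ is continuously
differentiable in $b\in\mathbb R$. Varying one zero of the minimal polynomial, we get
\begin{equation}
\label{eq:orth}
\int_{-1}^1\frac{|T_{n,p}(x)|^p}{x-x_j}\,dx=0,\qquad j=1,\ldots,n.
\end{equation}
The integrand must change sign, so that $-1<x_j<1$. The function $h$ is even and
absolutely continuous, and $h(\pm1)=1$.

In $\Cp$, we define $\log R$ and the powers of $R$ by the choice
\begin{equation}
\label{eq:argR}
\arg R(z)=\sum_{j=1}^n\bigl(\arg(z-x_j)-\pi\bigr)\in(-\pi n;0).
\end{equation}
Thus $\arg R=-\pi j$ on $(x_j;x_{j+1})$. We also introduce the functions
$$
E(z):=\frac1{\pi i}\int_{-1}^1\frac{h(t)}{t-z}\,dt,\qquad
w(z):=\frac1\pi\log\frac{1+z}{1-z}=\frac2\pi\artanh z .
$$
The real part of $E$ is the Poisson integral of~$h$; hence $\Re E>0$ in~$\Cp$. The
function $E$ continues analytically across the real axis away from
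$x_0,\ldots,x_{n+1}$, and $\Re E=h$ on each interval $(x_j;x_{j+1})$. The function $w$
maps $\Cp$ conformally onto the strip $0<\Im w<1$. We have $\Im w=0$ on $(-1;1)$,
$\Im w=1$ on $\mathbb R\setminus[-1;1]$, and $w(\infty)=i$.

\begin{lem}
\label{lem:E}
The function $\Psi:=ER^{-p}$ satisfies the equation
\begin{equation}
\label{eq:Psi}
\Psi'=iw'R^{-p}.
\end{equation}
In addition,
\begin{equation}
\label{eq:mass}
\int_{-1}^1h(x)\,dx=\frac2{np+1},\qquad
E(z)\sim\frac{2i}{\pi(np+1)z}\quad\text{as }z\to\infty.
\end{equation}
\end{lem}

\begin{proof}
Since $h'(t)=p\sum_jh(t)/(t-x_j)$, integration by parts gives
$$
\pi iE'(z)=-\frac1{1-z}-\frac1{1+z}
+p\sum_{j=1}^n\frac1{z-x_j}\int_{-1}^1\left(\frac1{t-z}-\frac1{t-x_j}\right)h(t)\,dt .
$$
By~\eqref{eq:orth}, each of the last integrals equals $\pi iE(z)$. Therefore,
$$
E'-p\frac{R'}{R}E=iw',
$$
which is~\eqref{eq:Psi}. At infinity, $E(z)\sim\frac i{\pi z}\int_{-1}^1h\,dx$ and
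$w'(z)\sim-\frac2{\pi z^2}$. Comparing the coefficients of $z^{-2}$ in the last
equation, we obtain~\eqref{eq:mass}.
\end{proof}

We need an analogue of $E$ in which $R$ is replaced by the cosine. For $\omega\in\Cp$,
the powers of $\cos\omega$ are defined by
$$
\log\cos\omega:=-i\omega-\log2+\log(1+e^{2i\omega}),
$$
with the principal logarithm on the right. Then $\arg\cos\omega=-\pi j$ on the real
interval $|u-\pi j|<\pi/2$, and $\arg\cos\omega=-\pi k/2$ on the vertical ray
$u=\pi k/2$ ($j,k\in\mathbb Z$). Put
\begin{gather*}
c_p:=\int_0^\infty\frac{dt}{\cosh^pt}
=\frac{\sqrt\pi\,\Gamma(\frac p2)}{2\Gamma(\frac{p+1}2)},\qquad
\sigma_p(v):=\frac1{c_p}\int_0^v\frac{dt}{\cosh^pt},\\
\Psi_0(\omega):=\frac1{c_p}\int_0^\infty\frac{dt}{\cos^p(\omega+it)},\qquad
E_0(\omega):=\Psi_0(\omega)\cos^p\omega .
\end{gather*}
Directly from the definition,
\begin{equation}
\label{eq:Psi0}
\Psi_0'(\omega)=\frac i{c_p}\cos^{-p}\omega,\qquad \Psi_0(iv)=1-\sigma_p(v).
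\end{equation}
In particular, $\Psi_0$ and $E_0$ continue analytically across the real axis away from
the zeros of the cosine.

\begin{lem}
\label{lem:E0}
The function $E_0$ is bounded in $\Cp$, has period $\pi$, and tends uniformly to
$1/(pc_p)$ as $v\to\infty$. Its real part is positive in $\Cp$ and equals $|\cos u|^p$
at the real points where $\cos u\ne0$. Its imaginary part vanishes on the rays
$u=\pi k/2$ and is negative in the half-strip $-\pi/2<u<0$, $v>0$. Finally,
\begin{equation}
\label{eq:mean}
\int_0^\pi|\cos u|^p\,du=\frac\pi{pc_p}.
\end{equation}
\end{lem}

\begin{proof}
In the formula
$$
E_0(\omega)=\frac1{c_p}\int_0^\infty\frac{\cos^p\omega}{\cos^p(\omega+it)}\,dt,
$$
the integrand has period $\pi$, is positive on the rays $u=\pi k/2$, and tends to
$e^{-pt}$ as $v\to\infty$, uniformly in~$u$. Since $|\cos\omega|^2=\cos^2u+\sinh^2v$
and $\sinh(v+t)\geqslant\cosh v\sinh t$, its modulus does not exceed
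$\min\{1,\sinh^{-p}t\}$. This proves the first sentence of the lemma and shows that
$E_0$ is real on the rays. By~\eqref{eq:Psi0},
$$
E_0(u)=\left(1+\frac i{c_p}\int_0^u\frac{dt}{\cos^pt}\right)\cos^pu,\qquad|u|<\frac\pi2 .
$$
The signs of $\Re E_0$ and $\Im E_0$ now follow from periodicity and the maximum
principle. Formula~\eqref{eq:mean} is the mean value theorem for $E_0$, regarded as a
bounded holomorphic function of $e^{2i\omega}$ in the unit disk.
\end{proof}

\section{Relations between the polynomials $T_{n,p}$ and conformal maps}

Taking the principal logarithms of $E$ and $E_0$, we set
$$
L:=-i(\log E-p\log R),\qquad L_0:=-i(\log E_0-p\log\cos\omega).
$$
Then $\Psi=e^{iL}$, $\Psi_0=e^{iL_0}$, and
\begin{equation}
\label{eq:ReL}
\Re L=\arg E-p\arg R,\qquad\Im L=-\log|\Psi|.
\end{equation}
Equations~\eqref{eq:Psi} and~\eqref{eq:Psi0} take the form
\begin{equation}
\label{eq:Lder}
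L'=\frac{w'}E,\qquad L_0'=\frac1{c_pE_0}.
\end{equation}

Let $\ell(t):=\log\cos t$ for $|t|<\pi/2$ and $\ell(t):=-\infty$ for
$|t|\geqslant\pi/2$. Consider the domains
\begin{align*}
D&:=\Bigl\{\alpha+i\beta:\ -\frac\pi2<\alpha<\pi pn+\frac\pi2,\ \
\beta>\max_{0\leqslant j\leqslant n}\ell(\alpha-\pi pj)\Bigr\},\\
D_0&:=\Bigl\{\alpha+i\beta:\ \beta>\max_{j\in\mathbb Z}\ell(\alpha-\pi pj)\Bigr\}.
\end{align*}
By the \textit{$j$th arch} of either domain we mean the part of its lower boundary
where the maximum is finite and is attained only at the index~$j$. Neighboring arches
have a common endpoint if $p<1$, and they descend to infinity if $p\geqslant1$. The
maximum is always attained at an index for which $\pi pj$ is nearest to~$\alpha$.
Hence $D$ and $D_0$ coincide in the strip $0\leqslant\alpha\leqslant\pi pn$, and
$D\subset D_0$ for $p\geqslant1$.

The next lemma is the counterpart of~\cite[Theorem~3.6]{ORS}.

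\begin{lem}
\label{lem:conf}
The functions $L$ and $L_0$ map $\Cp$ conformally onto $D$ and $D_0$, respectively,
and extend continuously to the closure of $\Cp$ on the Riemann sphere. The preimage of
the $j$th arch is the interval $(x_j;x_{j+1})$ for $L$ and the interval
$|u-\pi j|<\pi/2$ for~$L_0$. The preimage of the line $\alpha=-\pi/2$ under $L$ is
$(-\infty;-1)$.
\end{lem}

\begin{proof}
As a function of $w$, the map $L$ is defined in a convex domain and has derivative
$1/E$ with positive real part. Integrating along segments, we see that $L$ is
univalent. Let us find its boundary values.

1) As $z\to\infty$, we have $\Psi\to0$, so that $\Im L\to+\infty$. At the points
$\pm1$, the derivative $\Psi'$ has simple poles, so that $\Im L\to-\infty$. On
$(-\infty;-1)$, we have $\arg E=-\pi/2$ and $\arg R=0$. By~\eqref{eq:ReL}, this ray is
mapped onto the whole line $\alpha=-\pi/2$. In the same way, $(1;+\infty)$ is mapped
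onto the line $\alpha=\pi pn+\pi/2$.

2) On $(x_j;x_{j+1})$, we have $e^{-i\pi pj}\Psi=E/h=1+iy_j$ with a real
function~$y_j$, and $y_j'=w'/h>0$ by~\eqref{eq:Psi}. Therefore,
$$
\Re L=\pi pj+\arctan y_j,\qquad\Im L=\ell(\Re L-\pi pj),
$$
and the point $L(x)$ moves from left to right along the curve
$\beta=\ell(\alpha-\pi pj)$.

3) Near $x_j$, $1\leqslant j\leqslant n$, the derivative $\Psi'$ is the product of
$(z-x_j)^{-p}$ and a nonvanishing holomorphic function. If $p\geqslant1$, then termwise
integration shows that $\Psi\to\infty$ and $\Im L\to-\infty$ as $z\to x_j$. In this
case, each curve in 2) is traversed completely. If $p<1$, then $\Psi$ has a finite
limit at $x_j$, whose modulus is at least~$1$ by~2). Then $L$ also has a finite limit.
It lies on both curves with indices $j-1$ and~$j$, and hence it is their only common
point, at which $\alpha=\pi p(j-\frac12)$.

Thus $L$ extends continuously, and its finite boundary values fill exactly
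$\partial D$. Since $L$ is univalent, $L(\Cp)$ is a component of
$\mathbb C\setminus\partial D$. On the positive imaginary axis, we have $E>0$ and
$\arg R=-\pi n/2$ by symmetry. So $\Re L(iy)=\pi pn/2$, and $L(iy)\in D$ for large~$y$.
Hence $L(\Cp)=D$.

The function $L_0$ is univalent because $\Re L_0'>0$. It tends to infinity as
$\omega\to\infty$, since $\Re L_0-pu$ is bounded and $\Im L_0\to+\infty$ uniformly as
$v\to\infty$. By Lemma~\ref{lem:E0} and~\eqref{eq:Psi0}, steps 2) and 3) apply with
$R$, $w'$, $x_j$ replaced by $\cos\omega$, $1/c_p$, $\pi(j-\frac12)$, $j\in\mathbb Z$.
Since $L_0(iv)\in D_0$ for $v>0$, we obtain $L_0(\Cp)=D_0$.
\end{proof}

\begin{rim}
\label{rim:rays}
By Lemma~\ref{lem:E0}, $\Re L_0=\pi pk/2$ on the ray $u=\pi k/2$. The image of this ray
is open and closed in the connected set $D_0\cap\{\alpha=\pi pk/2\}$ and so coincides
with it. Consequently, $L_0$ maps the half-strip between two such rays onto the part of
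$D_0$ between the corresponding vertical lines.
\end{rim}

In particular, $L_0$ maps the half-strip
$$
\Pi:=\{u+iv:\ 0<u<\pi n,\ v>0\}
$$
onto $D\cap\{0<\alpha<\pi pn\}$. We can therefore define in $\Pi$ the functions
$$
Z:=L^{-1}\circ L_0,\qquad W:=w\circ Z,\qquad U:=\Im W .
$$
Note that $\Pi$ does not depend on~$p$ and that $0<U<1$.

\begin{lem}
\label{lem:Z}
The functions $Z$ and $W$ are holomorphic in a neighborhood of the closed half-strip
$\overline\Pi$, and $Z\to\infty$ as $v\to\infty$ in $\overline\Pi$. The function $Z$
maps $[0;\pi n]$ increasingly onto an interval $[-a;a]$ with $x_n<a<1$. Moreover,
\begin{gather}
\label{eq:Zval}
Z\bigl(\pi(j-\tfrac12)\bigr)=x_j\quad(j=1,\ldots,n),\qquad
Z(\pi n-\overline\omega)=-\overline{Z(\omega)},\\
\label{eq:Wder}
c_pW'(\omega)=\frac{E(Z(\omega))}{E_0(\omega)}=\frac{R^p(Z(\omega))}{\cos^p\omega}.
\end{gather}
\end{lem}

\begin{proof}
The definitions give
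$$
L(-\overline z)=\pi pn-\overline{L(z)},\qquad
L_0(\pi n-\overline\omega)=\pi pn-\overline{L_0(\omega)},
$$
and the symmetry of $Z$ follows. The open vertical sides of $\Pi$ are mapped by $L_0$
into~$D$, so $Z$ is holomorphic on them.

Let $-a\in(-1;x_1)$ be the point at which $L=0$; then $L(a)=\pi pn$. We saw in the proof
of Lemma~\ref{lem:conf} that $\Im L\to+\infty$ only as $z\to\infty$. Hence $Z\to\infty$
as $v\to\infty$, and the images of the vertical sides are disjoint arcs going from $-a$
and $a$ to infinity. These arcs and the interval $[-a;a]$ bound $Z(\Pi)$, which is thus
a Jordan domain on the sphere. By Carath\'eodory's theorem, $Z$ extends to a
homeomorphism of the closures, and it maps $[0;\pi n]$ increasingly onto $[-a;a]$. By
the reflection principle, $Z$ is holomorphic on $(0;\pi n)$. It is also holomorphic at
the corners, because $L_0$ is holomorphic at $0$ and $\pi n$, while $L$ is holomorphic
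at $\mp a$ with $L'(\mp a)\ne0$. Since $Z\ne\pm1$ on $\overline\Pi$, the function $W$ is
holomorphic there as well.

The identity $L\circ Z=L_0$ persists on the boundary. If $u\in[0;\pi n]$ and
$|u-\pi j|<\pi/2$, then $L_0(u)$ lies on the $j$th arch, whence $Z(u)\in(x_j;x_{j+1})$.
By continuity, $Z(\pi(j-\frac12))=x_j$. Differentiating the same identity and
using~\eqref{eq:Lder}, we obtain the first equality in~\eqref{eq:Wder}. The second one
means that $\Psi\circ Z=\Psi_0$.
\end{proof}

By the Cauchy--Riemann equations, $W'=\partial_vU+i\partial_uU$. On the base of the
half-strip, $U=0$, and we put
$$
B(u):=W'(u)=\partial_vU(u,0),\qquad 0\leqslant u\leqslant\pi n .
$$
This function is positive: at interior points by Hopf's boundary lemma, and at the
endpoints by~\eqref{eq:Wder}. Since $W(\pi n/2)=0$, Lemma~\ref{lem:Z} yields the two
formulas
\begin{gather}
\label{eq:zeros}
\artanh x_j=\frac\pi2\int_{\pi n/2}^{\pi(j-1/2)}B(u)\,du,\qquad j=1,\ldots,n,\\
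\label{eq:ampl}
h(Z(u))=c_pB(u)|\cos u|^p,\qquad0\leqslant u\leqslant\pi n .
\end{gather}
Thus $B$ determines both the zeros of $T_{n,p}$ and the amplitude of its oscillations.

\section{A boundary value problem in the half-strip}

\begin{lem}
\label{lem:U}
The harmonic function $U$ satisfies $U(u,0)=0$ and $U(\pi n-u,v)=U(u,v)$. As
$v\to\infty$, we have $U\to1$ and $\nabla U\to0$ uniformly in $\overline\Pi$. For all
$v>0$,
\begin{equation}
\label{eq:signs}
\partial_uU(0,v)<0<\partial_vU(0,v).
\end{equation}
\end{lem}

\begin{proof}
All the assertions except~\eqref{eq:signs} follow from Lemma~\ref{lem:Z}, because
$w(\infty)=i$, $E(\infty)=0$, and $E_0\to1/(pc_p)$. Let $z=Z(iv)\in\Cp$. Then
$\Re L(z)=0$, so $\arg E(z)=p\arg R(z)<0$ by~\eqref{eq:ReL} and~\eqref{eq:argR}. Since
$\Re E(z)>0$ and $E_0(iv)>0$, formula~\eqref{eq:Wder} shows that
$-\pi/2<\arg W'(iv)<0$. This is~\eqref{eq:signs}.
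\end{proof}

We now replace the part of $D$ lying to the left of the line $\alpha=0$ by a boundary
condition on the left side of~$\Pi$. Put
$$
\xi_p(v):=-\cos\pi\sigma_p(v),\qquad
K_p(v,t):=\frac{\xi_p'(v)}{\xi_p(t)-\xi_p(v)}\quad(v,t>0,\ v\ne t).
$$
The function $\xi_p$ is analytic, has positive derivative, and maps $(0;\infty)$ onto
$(-1;1)$.

Let $f$ be absolutely continuous on $\mathbb R$, smooth on $(-1;1)$, and constant on
each of the rays $(-\infty;-1]$ and $[1;+\infty)$. Integrating by parts and
substituting $r=\xi_p(t)$, we get, for $s=\xi_p(v)$,
\begin{equation}
\label{eq:parts}
\xi_p'(v)\,\pv\!\int_{\mathbb R}\frac{f(r)-f(s)}{(r-s)^2}\,dr
=\pv\!\int_0^\infty K_p(v,t)\,(f\circ\xi_p)'(t)\,dt .
\end{equation}
Indeed, the integrated terms $(f(s+\varepsilon)+f(s-\varepsilon)-2f(s))/\varepsilon$
tend to zero, and a principal value at a simple pole is preserved under a smooth change
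of variable.

\begin{lem}
\label{lem:bc}
Let $\varphi(t):=U(0,t)$. Then, for all $v>0$,
\begin{equation}
\label{eq:bc}
-\pi\,\partial_uU(0,v)=\pv\!\int_0^\infty K_p(v,t)\,\varphi'(t)\,dt .
\end{equation}
\end{lem}

\begin{proof}
For every $p$, the set $D_-:=D\cap\{\alpha<0\}$ is given by the inequalities
$-\pi/2<\alpha<0$, $\beta>\log\cos\alpha$. The function $\zeta=e^{i\lambda}$ maps it
conformally onto the half-strip $0<\Re\zeta<1$, $\Im\zeta<0$, and $\cos\pi\zeta$ maps
this half-strip onto~$\Cp$. Hence the formula
\begin{equation}
\label{eq:H}
H\bigl(\cos(\pi e^{i\lambda})\bigr)=\Im w\bigl(L^{-1}(\lambda)\bigr),\qquad\lambda\in D_-,
\end{equation}
defines a bounded harmonic function $H$ in~$\Cp$.

Let us find its boundary values~$f$. The curved side of $D_-$ goes to $(-\infty;-1)$
and comes from points $z\in(-1;x_1)$; so $f=0$ there. The line $\alpha=-\pi/2$ goes to
$(1;+\infty)$ and comes from points $z<-1$; so $f=1$ there. The remaining side consists
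of the points $\lambda=L_0(it)$, $t>0$. By~\eqref{eq:Psi0}, they go to
$\cos\pi\Psi_0(it)=\xi_p(t)$, and $f(\xi_p(t))=\varphi(t)$. By Lemma~\ref{lem:U}, the
function $f$ is continuous and nondecreasing on~$\mathbb R$. Being analytic on
$(-1;1)$, it is absolutely continuous.

The last side lies inside~$D$, so~\eqref{eq:H} continues $H$ harmonically across
$(-1;1)$. Since $H$ is the Poisson integral of~$f$, its derivative in the vertical
direction at $s\in(-1;1)$ is
$$
\partial_yH(s)=\lim_{y\to+0}\frac1\pi\int_{\mathbb R}\frac{f(r)-f(s)}{(r-s)^2+y^2}\,dr
=\frac1\pi\,\pv\!\int_{\mathbb R}\frac{f(r)-f(s)}{(r-s)^2}\,dr .
$$
Near $\omega=iv$, formula~\eqref{eq:H} with $\lambda=L_0(\omega)$ reads
$U(\omega)=H(\cos\pi\Psi_0(\omega))$. At this point, the holomorphic function
$\cos\pi\Psi_0$ has $v$-derivative $\xi_p'(v)$, and hence $u$-derivative $-i\xi_p'(v)$.
Therefore,
$$
\partial_uU(0,v)=-\xi_p'(v)\,\partial_yH(\xi_p(v)),
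$$
and it remains to apply~\eqref{eq:parts}.
\end{proof}

\begin{lem}
\label{lem:K}
If $0<p<q<\infty$, then $K_p(v,t)<K_q(v,t)$ for all $v,t>0$, $v\ne t$.
\end{lem}

\begin{proof}
1) Fix $v>0$. We claim that the quantity
\begin{equation}
\label{eq:xi}
\frac{\xi_p''(v)}{\xi_p'(v)}=-p\tanh v+\pi\sigma_p'(v)\cot\pi\sigma_p(v)
\end{equation}
strictly decreases in~$p$. Of the two integrals
$$
\frac{\sigma_p(v)}{\sigma_p'(v)}=\int_0^v\left(\frac{\cosh v}{\cosh t}\right)^pdt,\qquad
\frac{1-\sigma_p(v)}{\sigma_p'(v)}=\int_v^\infty\left(\frac{\cosh v}{\cosh t}\right)^pdt,
$$
the first increases in $p$ and the second decreases. Taking their quotient, we see that
$\sigma_p(v)$ increases in~$p$. The function $\kappa(s):=\pi s\cot\pi s$ is nonnegative
and decreasing on $(0;\frac12]$, and
$$
\pi\sigma_p'\cot\pi\sigma_p=
\begin{cases}
\dfrac{\sigma_p'}{\sigma_p}\,\kappa(\sigma_p),&\sigma_p\leqslant\frac12,\\[2ex]
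-\dfrac{\sigma_p'}{1-\sigma_p}\,\kappa(1-\sigma_p),&\sigma_p\geqslant\frac12.
\end{cases}
$$
The first line is a product of two nonnegative decreasing functions of~$p$. The second
line is minus a product of two nonnegative increasing functions of~$p$. So the last
term in~\eqref{eq:xi} does not increase, and the claim follows.

2) By step 1), the ratio $\xi_q'/\xi_p'$ strictly decreases on $(0;\infty)$. Hence the
increasing function $\eta:=\xi_q\circ\xi_p^{-1}$ is strictly concave on $(-1;1)$, that
is,
$$
\eta(r)-\eta(s)<\eta'(s)(r-s),\qquad r\ne s .
$$
Dividing by the positive number $(r-s)(\eta(r)-\eta(s))$, we get
$$
\frac1{r-s}<\frac{\eta'(s)}{\eta(r)-\eta(s)}.
$$
Now put $r=\xi_p(t)$, $s=\xi_p(v)$ and multiply by $\xi_p'(v)$.
\end{proof}

\section{Monotonicity of the zeros}

In this section, the functions $U$, $\varphi$, $B$ corresponding to the exponent $p$
are written as $U_p$, $\varphi_p$, $B_p$.

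\begin{lem}
\label{lem:comp}
If $0<p<q<\infty$, then $U_p<U_q$ in $\Pi$ and $B_p<B_q$ on $(0;\pi n)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:U}, the harmonic function $d:=U_p-U_q$ vanishes on the base of $\Pi$
and at infinity, and it takes the same values on the two vertical sides. Let us show
that $d(0,v)<0$ for all $v>0$.

Suppose that this is false. Then $d(0,v)$ attains its greatest value $m\geqslant0$ at
some point $v_0>0$. By the maximum principle, $d\leqslant m$ in $\overline\Pi$, whence
\begin{equation}
\label{eq:inward}
\partial_ud(0,v_0)\leqslant0 .
\end{equation}
On the other hand, subtracting the conditions~\eqref{eq:bc} for $p$ and $q$, we obtain
\begin{multline*}
-\pi\,\partial_ud(0,v_0)=\int_0^\infty\bigl(K_p(v_0,t)-K_q(v_0,t)\bigr)\varphi_p'(t)\,dt\\
+\pv\!\int_0^\infty K_q(v_0,t)\bigl(\varphi_p'(t)-\varphi_q'(t)\bigr)\,dt .
\end{multline*}
In the first integral, the poles of the two kernels cancel. This integral is strictly
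negative by Lemma~\ref{lem:K}, because $\varphi_p'>0$ by~\eqref{eq:signs}.

To treat the second integral, define $g(\xi_q(t)):=d(0,t)$ and $g:=0$ outside $(-1;1)$.
The function $g$ is the difference of two monotone functions of the kind admitted
in~\eqref{eq:parts}. It attains its maximum over $\mathbb R$ at $s=\xi_q(v_0)$.
By~\eqref{eq:parts} for the exponent~$q$, the second integral equals
$$
\xi_q'(v_0)\int_{\mathbb R}\frac{g(r)-g(s)}{(r-s)^2}\,dr\leqslant0 .
$$
Thus $\partial_ud(0,v_0)>0$, which contradicts~\eqref{eq:inward}.

Consequently, $d<0$ on the vertical sides, and hence in~$\Pi$. By Hopf's lemma,
$B_p(u)-B_q(u)=\partial_vd(u,0)<0$ for $0<u<\pi n$.
\end{proof}

\begin{thm}
\label{thm:zeros}
Let $n\geqslant2$ and $0<p<q\leqslant\infty$. Then the positive zeros of the minimal
polynomials satisfy
$$
x_j(p)<x_j(q),\qquad\frac{n+1}2<j\leqslant n .
$$
Moreover, for all $j=1,\ldots,n-1$,
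$$
\artanh x_{j+1}(p)-\artanh x_j(p)<\artanh x_{j+1}(q)-\artanh x_j(q).
$$
\end{thm}

\begin{proof}
For $q<\infty$, both inequalities follow from formula~\eqref{eq:zeros} and
Lemma~\ref{lem:comp}.

A strictly increasing function is smaller than its limit at infinity. So, for
$q=\infty$, it suffices to recall that $T_{n,q}\to T_{n,\infty}$ as $q\to\infty$.
Indeed, the polynomials $T_{n,q}$ form a bounded family, and
$$
2^{-1/r}\|T_{n,q}\|_r\leqslant2^{-1/q}\|T_{n,q}\|_q\leqslant\|T_{n,\infty}\|_\infty,
\qquad r\leqslant q .
$$
Letting first $q$ and then $r$ tend to infinity, we see that every limit point of the
family is minimal in the uniform norm and hence equals $T_{n,\infty}$.
\end{proof}

\begin{rim}
All the zeros tend to the origin as $p\to+0$. Indeed,
$\frac12\int_{-1}^1\log|x-b|\,dx\geqslant-1+b^2/2$ for $|b|\leqslant1$. Jensen's
inequality and comparison with $x^n$ then give
$$
-n+\frac12\sum_{j=1}^nx_j^2\leqslant\frac1p\log\Bigl(\frac12\|T_{n,p}\|_p^p\Bigr)
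\leqslant-\frac{\log(np+1)}p\leqslant-n+\frac{n^2p}2 .
$$
Thus each positive zero increases from $0$ to the corresponding zero of the Chebyshev
polynomial of the first kind.
\end{rim}

\section{The local maxima of $|T_{n,p}|$}

The local maxima of the modulus of a Legendre polynomial are ordered by Sonin's method,
in which a monotone envelope is built from the differential equation
(see~\cite[Secs.~7.3, 7.31]{Sz}). For arbitrary~$p$, an envelope is supplied by
formula~\eqref{eq:ampl}. Put
$$
M_j:=\max_{x\in[x_j;x_{j+1}]}|T_{n,p}(x)|,\qquad j=0,1,\ldots,n .
$$
By symmetry, $M_{n-j}=M_j$.

\begin{thm}
\label{thm:max}
For all $n\in\mathbb N$ and $0<p<\infty$,
$$
M_0>M_1>\dots>M_{\lfloor n/2\rfloor}.
$$
In particular, $|T_{n,p}|$ attains its maximum on $[-1;1]$ only at the endpoints, and
$$
\|T_{n,p}\|_\infty=\left(\frac{np+1}2\right)^{1/p}\|T_{n,p}\|_p .
$$
\end{thm}

\begin{proof}
Consider the harmonic function $\partial_uU$ in the half-strip $0<u<\pi n/2$, $v>0$. By
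Lemma~\ref{lem:U}, it is bounded, vanishes on the base and on the right side, and is
negative on the left side. Hence it is negative inside, and Hopf's lemma gives
$B'(u)=\partial_v\partial_uU(u,0)<0$ for $0<u<\pi n/2$.

Let $1\leqslant j\leqslant n/2$. The value $M_j$ is attained at a point $Z(u)$ with
$|u-\pi j|<\pi/2$ and $u\leqslant\pi n/2$ (for $j=n/2$, we use symmetry). Put
$u_*:=\max\{u-\pi,0\}$. Then
$$
Z(u_*)\in(x_{j-1};x_j),\qquad|\cos u_*|\geqslant|\cos u|>0,\qquad B(u_*)>B(u).
$$
By~\eqref{eq:ampl}, $h(Z(u_*))>h(Z(u))$, so that $M_{j-1}>M_j$.

Finally, $|T_{n,p}|$ strictly decreases on $[-1;x_1]$. Hence $M_0=|T_{n,p}(-1)|$, and
the relation between the norms follows from~\eqref{eq:mass}.
\end{proof}

\section{A sharp Bernstein inequality. The case $1<p<\infty$}

Let $1<p<\infty$. Then $D\subset D_0$, and the map $\Omega:=L_0^{-1}\circ L$, inverse
to~$Z$, is defined in the whole of~$\Cp$. It continues holomorphically to $(-1;1)$ and
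maps this interval onto $(-\pi/2;\pi n+\pi/2)$, with $\Omega'>0$. On $[-a;a]$, this
follows from Lemma~\ref{lem:Z} and the positivity of~$B$. On $(-1;x_1)$ and $(x_n;1)$,
it holds because $L$ and $L_0$ parametrize the same complete arches and have nonzero
derivatives. Put
$$
\chi(z):=\sqrt{1-z^2}\;\Omega'(z),
$$
where the principal value of the root is taken. By~\eqref{eq:Lder},
\begin{equation}
\label{eq:chi}
\chi(z)=\frac{2c_p}\pi\cdot\frac{E_0(\Omega(z))}{\sqrt{1-z^2}\,E(z)} .
\end{equation}
Since $\Psi_0\circ\Omega=\Psi$, it follows that
\begin{equation}
\label{eq:phase}
\sqrt{1-x^2}\,h(x)=\frac{2c_p}{\pi\chi(x)}\,|\cos\Omega(x)|^p,\qquad-1<x<1 .
\end{equation}

\begin{lem}
\label{lem:chi}
For all $x\in(-1;1)$, we have $\chi(x)\geqslant\chi(0)$. In addition,
$$
n+\frac1p<\chi(0)\leqslant\sqrt{(n+1)\Bigl(n+\frac1p\Bigr)} .
$$
\end{lem}

\begin{proof}
1) In the quadrant $x<0$, $y>0$, consider the bounded harmonic function
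$$
\vartheta:=\arg\chi=\arg E_0(\Omega)-\arg E-\arg\sqrt{1-z^2},
$$
where all three arguments lie in $(-\pi/2;\pi/2)$. On $(-1;0)$, away from the zeros
of~$R$, we have $\chi>0$, so $\vartheta=0$. On the imaginary axis, $\Re\Omega=\pi n/2$
and all three arguments vanish. On $(-\infty;-1)$, we have $\arg E=-\pi/2$ and
$\arg\sqrt{1-z^2}=\pi/2$, so $\vartheta=\arg E_0(\Omega)$. The image of this ray under
$L$ is the line $\alpha=-\pi/2$, which lies in $D_0$ between the lines
$\alpha=-\pi p/2$ and $\alpha=0$. By Remark~\ref{rim:rays}, $-\pi/2<\Re\Omega<0$ on the
ray. Hence $\vartheta<0$ there by Lemma~\ref{lem:E0}.

Thus $\vartheta<0$ in the quadrant. By Hopf's lemma and the Cauchy--Riemann equations,
$$
\partial_x\log|\chi|=\partial_y\vartheta<0\quad\text{on }(-1;0),\qquad
\partial_y\log|\chi|=-\partial_x\vartheta<0\quad\text{for }x=0,\ y>0 .
$$
The function $\chi$ is even on $(-1;1)$. Using~\eqref{eq:chi}, \eqref{eq:mass}, and
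Lemma~\ref{lem:E0}, we conclude that
$$
\chi(x)\geqslant\chi(0)>\lim_{y\to+\infty}\chi(iy)
=\frac{2c_p}\pi\cdot\frac1{pc_p}\cdot\frac{\pi(np+1)}2=n+\frac1p .
$$

2) By~\eqref{eq:mass}, \eqref{eq:phase}, and~\eqref{eq:mean},
$$
\frac2{np+1}=\frac{2c_p}\pi\int_{-1}^1\frac{|\cos\Omega(x)|^p}{\chi^2(x)}\,\Omega'(x)\,dx
\leqslant\frac{2c_p}{\pi\chi^2(0)}\cdot\frac{\pi(n+1)}{pc_p},
$$
which is the upper bound for $\chi(0)$.
\end{proof}

\begin{thm}
\label{thm:bern}
Let $n\in\mathbb N$ and $1<p<\infty$. Then
\begin{equation}
\label{eq:bern}
\sqrt{1-x^2}\,\left|\frac{T_{n,p}(x)}{T_{n,p}(1)}\right|^p
<\frac{\Gamma(\frac p2)}{\sqrt\pi\,\Gamma(\frac{p+1}2)}\cdot\frac1{n+1/p},
\qquad x\in[-1;1],
\end{equation}
and the first factor on the right cannot be replaced by a smaller number independent
of~$n$. The positive zeros of $T_{n,p}$ satisfy
\begin{equation}
\label{eq:szego}
\sin\frac{(2j-n-1)\pi}{2(n+1)}<x_j(p)<\sin\frac{(2j-n-1)\pi}{2(n+1/p)},
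\qquad\frac{n+1}2<j\leqslant n .
\end{equation}
\end{thm}

\begin{proof}
The first factor on the right in~\eqref{eq:bern} equals $2c_p/\pi$, so the inequality
follows from~\eqref{eq:phase} and Lemma~\ref{lem:chi}. For even~$n$, we have
$|\cos\Omega(0)|=1$. The ratio of the two sides of~\eqref{eq:bern} at $x=0$ is then
$(n+1/p)/\chi(0)$, and it tends to $1$ as $n\to\infty$ by the same lemma.

The lower bound in~\eqref{eq:szego} is the inequality $x_j(1)<x_j(p)$ of
Theorem~\ref{thm:zeros}. The upper bound follows from
$$
\frac{(2j-n-1)\pi}2=\Omega(x_j)-\Omega(0)=\int_0^{x_j}\frac{\chi(x)\,dx}{\sqrt{1-x^2}}
>\Bigl(n+\frac1p\Bigr)\arcsin x_j .
$$
\end{proof}

For $p=2$, estimate~\eqref{eq:bern} is the sharpened Bernstein inequality for the
Legendre polynomials due to Antonov and Hol\v{s}evnikov (see~\cite{Lor}),
and~\eqref{eq:szego} is Szeg\H{o}'s estimate for their zeros~\cite[Sec.~6.21]{Sz}. For
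every $p\in(1;\infty)$, the upper bound in~\eqref{eq:szego} improves the bound
$x_j(\infty)$ from~\cite{KP}; the lower bound is the one given there.

\begin{thebibliography}{99}

\bibitem{KS}
A.~Kro\'o and E.~B.~Saff,
``On polynomials of minimal $L_q$-deviation, $0<q<1$,''
J. London Math. Soc. (2) \textbf{37}, 182--192 (1988).

\bibitem{Tal}
E.~Talvila,
``Higher order corrected trapezoidal rules in Lebesgue and Alexiewicz spaces,''
arXiv:1604.08643.

\bibitem{GT}
D.~V.~Gorbachev and S.~Yu.~Tikhonov,
``Remez inequality in $L^p$,''
arXiv:2612.49233.

\bibitem{KP}
A.~Kro\'o and F.~Peherstorfer,
``On the zeros of polynomials of minimal $L_p$-norm,''
Proc. Amer. Math. Soc. \textbf{101}, 652--656 (1987).

\bibitem{CCR}
K.~Castillo, M.~S.~Costa, and F.~R.~Rafaeli,
``On zeros of polynomials in best $L^p$-approximation and inserting mass points,''
arXiv:1706.06295.

\bibitem{KP2}
A.~Kro\'o and F.~Peherstorfer,
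``Asymptotic representation of $L_p$-minimal polynomials, $1<p<\infty$,''
Constr. Approx. \textbf{25}, 29--39 (2007).

\bibitem{Bal}
M.~Balazard,
``On the infimum of the absolute value of successive derivatives of a real function
defined on a bounded interval,''
arXiv:2211.07196.

\bibitem{ORS}
J.~Ortega-Cerd\`a, D.~Radchenko, and K.~Seip,
``Paley--Wiener extremals via conformal maps,''
arXiv:2612.21879.

\bibitem{Sz}
G.~Szeg\H{o},
\textit{Orthogonal Polynomials}, 4th ed.
(Amer. Math. Soc., Providence, RI, 1975).

\bibitem{Lor}
L.~Lorch,
``Alternative proof of a sharpened form of Bernstein's inequality for Legendre
polynomials,''
Applicable Anal. \textbf{14}, 237--240 (1983).

\end{thebibliography}

\end{document}
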